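\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[margin=0.7in, includefoot]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[noadjust]{cite}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{Theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{pro}{Proposition}

\begin{document}

\title{Without information backflow, a guessing probability $g$ can revive\\ to order $\sqrt{g/\log(1/g)}$ and no further}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
For noninvertible quantum dynamics, the absence of information backflow in trace norm does not imply positive divisibility. We determine the size of this gap. If a dynamical map has no backflow, the probability of identifying a member of an ensemble can grow from $g$ to at most $O(\sqrt{g/\log(1/g)})$, uniformly in the dimension. We construct smooth dynamical maps which attain this order and have no backflow even with an arbitrary ancilla. From them we obtain dynamics without backflow whose distance from every positive divisible evolution is arbitrarily close to the largest possible value.
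\end{abstract}

\section{Introduction}

An open quantum system is commonly called Markovian for one of two reasons. Either two of its states never become easier to tell apart \cite{BLP}, or its evolution can be cut at any time into physical steps \cite{RHP}. Once biased discrimination problems and ancillas are admitted, the two requirements coincide for invertible dynamics \cite{CKR,Acin}. They also coincide for image nonincreasing dynamics \cite{CRS} and for qubits \cite{CC}. The obstacle to a general statement is that a map defined on a subspace need not have a positive extension which preserves the trace \cite{Extending}. This obstacle is absent in the Heisenberg picture, where a general equivalence was recently proved \cite{SC}.

In the Schr\"odinger picture the obstacle is real. Rivas \cite{Rivas} found a qutrit dynamical map which has no information backflow and is not positive (P) divisible. His result is qualitative and involves no ancillas, and he asked whether a counterexample with ancillas exists. For classical experiments it is likewise known that comparison by two-action decision problems is weaker than Blackwell's order \cite{Blackwell,BR}; see \cite{Gueant} for a recent study of the related convex orders. These results do not say how much information can return to a system while no backflow is seen.

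Here we answer that question. Following Buscemi and Datta \cite{BuscemiDatta}, we measure information by the probability of identifying one out of many states, which cannot increase under P-divisible dynamics. We prove a dimension-free bound on its revivals, and we give counterexamples which attain the bound up to a constant factor. These have no backflow with any ancilla, so they also answer the question just mentioned. We then amplify them until they are as far from P-divisible as a dynamical map can be. We begin with the notation and the earlier results.

\section{Results on information flow, divisibility and guessing probabilities}

All Hilbert spaces are finite dimensional, and $\log$ is taken in base $2$. For a hermitian operator $X$, we write $X_+$ for its positive part and $\|X\|_1=2\Tr X_+-\Tr X$ for its trace norm. Numbers in operator expressions stand for multiples of the identity. An \emph{effect} is an operator $E$ with $0\leq E\leq1$.

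\begin{definition}
A \emph{dynamical map} is a continuous family $\{\Lambda_t\}_{t\geq0}$ of completely positive (CP) and trace preserving maps with $\Lambda_0=\mathds{1}$. It is \emph{P-divisible} (\emph{CP-divisible}) if for all $t\geq s$ there is a positive (CP) trace preserving map $\Lambda_{t,s}$ with $\Lambda_t=\Lambda_{t,s}\Lambda_s$.
\end{definition}

\begin{definition}
A dynamical map is \emph{contractive} if
\begin{equation}\label{contractive}
\|\Lambda_t(X)\|_1\leq\|\Lambda_s(X)\|_1\quad\text{for all } t\geq s \text{ and all hermitian } X.
\end{equation}
It is \emph{completely contractive} if $\{\Lambda_t\otimes\mathds{1}_k\}_{t\geq0}$ is contractive for every ancilla dimension $k$.
\end{definition}

Condition \eqref{contractive} expresses the absence of information backflow in every two-state discrimination problem, biased or not. P-divisible maps are contractive and CP-divisible maps are completely contractive. The following is known about the converse.

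\begin{Theorem}[\cite{CKR,CRS}]
Suppose that the image of $\Lambda_t$ is contained in that of $\Lambda_s$ whenever $t\geq s$. Then contractivity implies P-divisibility, and complete contractivity implies CP-divisibility.
\end{Theorem}

\begin{Theorem}[\cite{CC}]\label{ThCC}
Every completely contractive dynamical map of a qubit is CP-divisible.
\end{Theorem}

\begin{Theorem}[\cite{Rivas}]\label{ThRivas}
There is a contractive dynamical map of a qutrit which is not P-divisible.
\end{Theorem}

To make Theorem \ref{ThRivas} quantitative, prepare one of finitely many states $\varrho_\theta$ with probabilities $\pi_\theta$. The \emph{guessing probability} of this ensemble at time $t$ is
\begin{equation}
g_t:=\max_{\{M_\theta\}}\sum_\theta\pi_\theta\Tr[M_\theta\Lambda_t(\varrho_\theta)],
\end{equation}
where the maximum runs over all measurements (POVMs). P-divisibility implies $g_t\leq g_s$ for $t\geq s$. Conversely, a sequence of channels is CP-divisible if this inequality holds for all ensembles of system and ancilla \cite{BuscemiDatta}. Our first two results describe what remains of it under contractivity alone.

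\begin{Theorem}\label{ThUpper}
For every contractive dynamical map, every ensemble and all $t\geq s$,
\begin{equation}\label{upper}
g_s\geq g_t^2\qquad\text{and}\qquad g_s\geq\frac{1}{160}\,g_t^2\log\frac{2}{g_t}.
\end{equation}
\end{Theorem}

\begin{Theorem}\label{ThLower}
Let $\eta\leq2^{-12}$ be a power of $1/2$. There are a completely contractive dynamical map of class $C^\infty$, an ensemble, and times $s<t$ such that
\begin{equation}
g_t\geq\eta\qquad\text{and}\qquad g_s\leq2^{14}\,\eta^2\log\frac1\eta .
\end{equation}
\end{Theorem}

For $\eta\leq2^{-19}$ we have $g_t>g_s$, so these maps are not P-divisible. In particular, Theorem \ref{ThCC} does not extend to all dimensions. The two theorems match up to a constant factor.

\begin{cor}\label{CorOrder}
Let $r(g)$ be the supremum of $g_t$ over all contractive dynamical maps in any dimension, all ensembles, and all $t\geq s$ with $g_s\leq g$. Let $r_{\rm c}(g)$ be the same supremum over completely contractive maps. For all sufficiently small $g>0$,
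\begin{equation}
2^{-8}\sqrt{\frac{g}{\log(1/g)}}\leq r_{\rm c}(g)\leq r(g)\leq18\sqrt{\frac{g}{\log(1/g)}} .
\end{equation}
\end{cor}

\begin{proof}
If $g_s\leq g$, the first inequality in \eqref{upper} gives $\log(2/g_t)\geq\frac12\log(1/g)$. The second then gives $g_t^2\leq320\,g/\log(1/g)$. For the lower bound, apply Theorem \ref{ThLower} with the largest power $\eta$ of $1/2$ not exceeding $2^{-7}\sqrt{g/\log(1/g)}$. For small $g$ we have $\eta\geq g$, and hence $2^{14}\eta^2\log(1/\eta)\leq g$.
\end{proof}

The revivals in Theorem \ref{ThLower} involve small probabilities, so one might hope that a completely contractive map is always close to a divisible one. Our third result excludes this. Recall that the trace distance between two states is at most $1$.

\begin{Theorem}\label{ThFar}
For every integer $m\geq5$ there is a completely contractive dynamical map $\{\Lambda_t\}_{t\geq0}$ of class $C^\infty$ such that every P-divisible dynamical map $\{\Lambda'_t\}_{t\geq0}$ on the same system satisfies
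\begin{equation}
\sup_{t,\varrho}\ \tfrac12\|\Lambda_t(\varrho)-\Lambda'_t(\varrho)\|_1\geq1-\frac4m ,
\end{equation}
where $\varrho$ runs over the states of the system.
\end{Theorem}

\section{Bound on the revivals}

The first inequality in \eqref{upper} is a quantum variant of a quadratic bound of Dor for subspaces of $L_1$ \cite{Dor}. We derive it with random signs and the pretty good measurement (see \cite{BK}). The logarithm comes from repeating the argument with sparse random signs at many densities, and showing that different densities give almost orthogonal contributions. The fourth moment estimate used for this is of the kind found in \cite{HM}.

\begin{proof}[Proof of Theorem \ref{ThUpper}]
Put $\rho_\theta=\pi_\theta\Lambda_s(\varrho_\theta)$, $\sigma_\theta=\pi_\theta\Lambda_t(\varrho_\theta)$ and $\rho=\sum_\theta\rho_\theta$. Let $\{M_\theta\}$ be an optimal measurement at time $t$. Operators referring to time $s$ are restricted to the support of $\rho$. By \eqref{contractive} and trace preservation, all real numbers $y_\theta$ satisfy
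\begin{equation}\label{dom}
\Big\|\sum_\theta y_\theta\sigma_\theta\Big\|_1\leq\Big\|\sum_\theta y_\theta\rho_\theta\Big\|_1,\qquad
\Tr\Big(\sum_\theta y_\theta\sigma_\theta\Big)_+\leq\Tr\Big(\sum_\theta y_\theta\rho_\theta\Big)_+ .
\end{equation}
On families of hermitian operators we use the inner product $(X|Y)=\sum_\theta\Tr(\rho^{1/2}X_\theta\rho^{1/2}Y_\theta)$. The operators $G_\theta=\rho^{-1/2}\rho_\theta\rho^{-1/2}$ form a POVM, so $(G|G)=\sum_\theta\Tr(\rho_\theta G_\theta)\leq g_s$. Two applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{CS}
\sum_\theta\Tr(\rho_\theta X_\theta)=(G|X)\leq\sqrt{g_s\,(X|X)},\qquad (X|X)\leq\sum_\theta\Tr(\rho X_\theta^2).
\end{equation}

By \emph{signs of density} $\alpha$ we mean independent random variables $x_\theta$ equal to $+1$ and $-1$ with probability $\alpha/2$ each, and to $0$ otherwise. If $W$ is a hermitian operator depending on them, and $Z_\theta=\EE[x_\theta W]/\alpha$, then expanding $\EE(W-\sum_\theta x_\theta Z_\theta)^2\geq0$ yields
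\begin{equation}\label{Bessel}
\alpha\sum_\theta Z_\theta^2\leq\EE W^2 .
\end{equation}
Take $\alpha=1$ and $W=\mathrm{sgn}\sum_\theta x_\theta\rho_\theta$. Since $-1\leq\sum_\theta x_\theta M_\theta\leq1$, Eqs.\ \eqref{dom}--\eqref{Bessel} give
\[
g_t=\EE\,\Tr\Big[\sum_\theta x_\theta M_\theta\sum_\phi x_\phi\sigma_\phi\Big]\leq\EE\Big\|\sum_\theta x_\theta\rho_\theta\Big\|_1=\sum_\theta\Tr(\rho_\theta Z_\theta)\leq\sqrt{g_s}.
\]
This is the first inequality. For the second, put $\tau=g_t/2$ and let $\mathcal{A}$ be the set of numbers $16^{-j}\geq\tau$ with $j=0,1,2,\dots$ Then $|\mathcal{A}|\geq\frac14\log(2/g_t)$.

\begin{itemize}
\item \emph{One density.} For signs of density $\alpha\in\mathcal{A}$, let $W_\alpha$ project onto the positive part of $\sum_\theta(x_\theta-\tau)\rho_\theta$. Put
\[
Z^\alpha_\theta=\EE[x_\theta W_\alpha]/\alpha,\qquad b_\alpha=\Tr(\rho\,\EE W_\alpha)/\alpha .
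\]
The expected trace of $\sum_\theta(x_\theta-\tau)\sigma_\theta$ against the effect $\sum_{\theta:\,x_\theta=1}M_\theta$ is $\frac\alpha2(g_t-\tau)=\alpha\tau/2$. Therefore \eqref{dom} and \eqref{Bessel} imply
\begin{equation}\label{onescale}
\frac\tau2\leq\sum_\theta\Tr(\rho_\theta Z^\alpha_\theta)-\tau b_\alpha,\qquad\sum_\theta(Z_\theta^\alpha)^2\leq\frac{\EE W_\alpha}{\alpha}\leq\frac1\alpha .
\end{equation}
Let $\kappa_\alpha=\sqrt{\tau/\alpha}$. Split $Z^\alpha_\theta=S^\alpha_\theta+L^\alpha_\theta$ spectrally, where $S^\alpha_\theta$ keeps the eigenvalues of modulus at most $\kappa_\alpha$. Then $|L^\alpha_\theta|\leq(Z^\alpha_\theta)^2/\kappa_\alpha$, so the operators $\alpha\kappa_\alpha|L^\alpha_\theta|$ can be completed to a POVM. Consequently,
\begin{equation}\label{large}
\sum_\theta\Tr(\rho_\theta L^\alpha_\theta)\leq\frac{g_s}{\sqrt{\alpha\tau}},\qquad\sum_\theta\Tr(\rho|L^\alpha_\theta|)\leq\frac{b_\alpha}{\kappa_\alpha},\qquad(S^\alpha|S^\alpha)\leq b_\alpha .
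\end{equation}

\item \emph{Two densities.} Let $\alpha<\beta$ belong to $\mathcal{A}$, and put $u=(\alpha/\beta)^{1/4}$. We claim that
\begin{equation}\label{orth}
(S^\alpha|S^\beta)\leq2u\,b_\alpha+4u\,b_\beta .
\end{equation}
Write $S_\theta=S^\beta_\theta$ and $T=\sum_\theta S_\theta^2$, so that $T\leq1/\beta$ and $\Tr(\rho T)\leq b_\beta$. Let $\Xi=\sum_\theta x_\theta S_\theta$, with signs of density $\alpha$. Using $(C+C^\dagger)^2\leq2CC^\dagger+2C^\dagger C$ and $\tau\leq\alpha$, we find
\begin{align*}
\EE\,\Xi^4&=\alpha^2T^2+(\alpha-\alpha^2)\sum_\theta S_\theta^4+\alpha^2\sum_{\theta<\phi}(S_\theta S_\phi+S_\phi S_\theta)^2\\
&\leq\alpha^2T^2+\alpha\kappa_\beta^2T+2\alpha^2\sum_\theta S_\theta TS_\theta\leq\frac{4\alpha^2}{\beta}T=4\alpha u^4T .
\end{align*}
Moreover, $\Xi\leq u+\Xi^4/u^3$ and $0\leq\rho^{1/2}W_\alpha\rho^{1/2}\leq\rho$. Hence
\[
(Z^\alpha|S^\beta)=\frac1\alpha\,\EE\,\Tr(\rho^{1/2}W_\alpha\rho^{1/2}\,\Xi)\leq u\,b_\alpha+4u\,b_\beta .
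\]
Finally, $-\kappa_\beta\leq S_\theta\leq\kappa_\beta$ and \eqref{large} give $|(L^\alpha|S^\beta)|\leq\kappa_\beta b_\alpha/\kappa_\alpha=u^2b_\alpha$. This proves \eqref{orth}.

\item \emph{All densities.} Let $b=\sum_\alpha b_\alpha$ and $Y=\sum_\alpha S^\alpha$. When one of the two densities is fixed, $u$ takes distinct values among $\frac12,\frac14,\dots$ Thus \eqref{large} and \eqref{orth} give $(Y|Y)\leq b+2(2b+4b)=13b$. Summing \eqref{onescale} over $\mathcal{A}$, and using \eqref{CS} and \eqref{large}, we obtain
\[
\frac{\tau|\mathcal{A}|}{2}\leq\sqrt{13\,b\,g_s}-\tau b+\sum_{\alpha\in\mathcal{A}}\frac{g_s}{\sqrt{\alpha\tau}}\leq\frac{13g_s}{4\tau}+\frac{4g_s}{3\tau}\leq\frac{5g_s}{\tau}.
\]
\end{itemize}
Hence $g_s\geq\tau^2|\mathcal{A}|/10$, which gives the second inequality.
\end{proof}

For a completely contractive map, Theorem \ref{ThUpper} also applies to $\Lambda_t\otimes\mathds{1}_k$, and so to ensembles entangled with an ancilla.

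\section{Counterexample with optimal revival}

We first reduce the problem to a comparison of classical channels, that is, of transition probabilities $\Gamma(\omega|\theta)$ with $\theta$ in a finite set $\Theta$. The guessing probability of a uniform input is $g(\Gamma)=|\Theta|^{-1}\sum_\omega\max_\theta\Gamma(\omega|\theta)$. We write $\Gamma\succeq\Gamma'$ if
\begin{equation}\label{order}
\sum_\omega\Big\|\sum_\theta\Gamma(\omega|\theta)X_\theta\Big\|_1\geq\sum_{\omega'}\Big\|\sum_\theta\Gamma'(\omega'|\theta)X_\theta\Big\|_1
\end{equation}
for all hermitian matrices $X_\theta$ of any common size.

\begin{pro}\label{ProEmbed}
Let $\Gamma_1\succeq\dots\succeq\Gamma_m$ have input set $\Theta$ and finite output sets $\Omega_1,\dots,\Omega_m$, all regarded as disjoint. On the Hilbert space with orthonormal basis $\Theta\cup\Omega_1\cup\dots\cup\Omega_m$ there is a completely contractive dynamical map of class $C^\infty$ such that
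\[
\Lambda_{l+1}(|\theta\rangle\langle\theta|)=\sum_{\omega\in\Omega_l}\Gamma_l(\omega|\theta)|\omega\rangle\langle\omega|,\qquad l=1,\dots,m .
\]
\end{pro}

\begin{proof}
Let $\Gamma_0$ be the identity channel, with $\Omega_0=\Theta$. The triangle inequality gives $\Gamma_0\succeq\Gamma_1$. Choose mutually orthogonal projections $Q_\theta$ with $\sum_\theta Q_\theta=1$ and $Q_\theta|\theta\rangle=|\theta\rangle$. Define $\mathcal{E}_{-1}=\mathds{1}$ and
\[
\mathcal{E}_l(X)=\sum_\theta\Tr(Q_\theta X)\sum_{\omega\in\Omega_l}\Gamma_l(\omega|\theta)|\omega\rangle\langle\omega|,\qquad l=0,\dots,m .
\]
Take a smooth nondecreasing function $h$ on $[0,1]$ which equals $0$ near $0$ and $1$ near $1$. Put
\begin{equation}
\Lambda_t=[1-h(t-l)]\,\mathcal{E}_{l-1}+h(t-l)\,\mathcal{E}_l,\qquad l\leq t\leq l+1,\quad l=0,\dots,m,
\end{equation}
and $\Lambda_t=\mathcal{E}_m$ afterwards. This is a smooth dynamical map.

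Since $\mathcal{E}_0^2=\mathcal{E}_0$, for $0\leq s\leq t\leq1$ we have $\Lambda_t=[c\mathds{1}+(1-c)\mathcal{E}_0]\Lambda_s$, where $c\in[0,1]$ solves $1-h(t)=c[1-h(s)]$. Thus the map is CP-divisible on the first interval. For $l\geq1$, the outputs of $\mathcal{E}_{l-1}$ and $\mathcal{E}_l$ have orthogonal supports. Hence, for hermitian $X$ and $l\leq t\leq l+1$,
\[
\|(\Lambda_t\otimes\mathds{1}_k)(X)\|_1=[1-h(t-l)]\,n_{l-1}+h(t-l)\,n_l,\qquad n_l=\sum_\omega\Big\|\sum_\theta\Gamma_l(\omega|\theta)X_\theta\Big\|_1 ,
\]
where $X_\theta$ is the partial trace of $(Q_\theta\otimes1)X$ over the system. By \eqref{order}, $n_l\leq n_{l-1}$, so the norm does not increase.
\end{proof}

We now define two channels on $\Theta=\{1,\dots,N\}$. The later one is the symmetric channel
\begin{equation}
\mathsf{S}(\phi|\theta)=\eta\,\delta_{\phi\theta}+\frac{1-\eta}{N},\qquad\eta=2^{-K-11},
\end{equation}
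where $K\geq1$ is an integer. Clearly $g(\mathsf{S})\geq\eta$.

The earlier one hides the input in a list. For $0<p\leq1$ and $q=1-p$, the \emph{list channel} $\mathsf{L}_p$ outputs the word $a\theta b$, without marking the position of $\theta$. Here $a$ and $b$ are independent random words. Each has length $\ell\geq0$ with probability $pq^\ell$, and its letters are independent and uniform in $\Theta$. We mix lists of many typical lengths. Put $\alpha_k=2^{-k}$ and $\eta_0=\eta$, and for $0\leq k<K$ define
\begin{equation}
\epsilon_k=128\,\eta_k/\alpha_k,\qquad\eta_{k+1}=(1+\epsilon_k)\eta_k .
\end{equation}
Since $\sum_{k<K}2^{k-K-3}<1/8$ and $\mathrm{e}^{1/8}<2$, induction shows that
\begin{equation}\label{small}
\eta_k\leq2\eta\quad(k\leq K),\qquad\epsilon_k\leq2^{k-K-3}\leq\tfrac1{16}\quad(k<K).
\end{equation}
Take the weights and list parameters
\begin{equation}\label{weights}
(w_*,p_*)=\big(\tfrac1{16},\,\epsilon_0^2\big),\qquad(w_k,p_k)=\big(\tfrac3{16}\alpha_k,\,\epsilon_k^2\alpha_k\big)\quad(0\leq k<K),\qquad(w_K,p_K)=(4\eta_K,\,2\alpha_K).
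\end{equation}
The total weight $w$ is at most $\frac7{16}+8\eta\leq\frac12$. The channel $\Gamma$ picks $j\in\{*,0,\dots,K\}$ with probability $w_j$, and outputs $j$ together with the output of $\mathsf{L}_{p_j}$. With probability $1-w$ it outputs a blank symbol. Its output set is countable, and will be made finite at the end.

\begin{pro}\label{ProGuess}
If $N$ is large enough, then $g(\Gamma)<2^{14}\eta^2\log(1/\eta)$.
\end{pro}

\begin{proof}
For a word $\omega$ of length $\ell$, the probability $\mathsf{L}_p(\omega|\theta)$ is $p^2q^{\ell-1}N^{1-\ell}$ times the number of occurrences of $\theta$ in $\omega$. This number is at most one plus the number of pairs of equal letters in $\omega$. Therefore
\[
g(\mathsf{L}_p)\leq\sum_{\ell\geq1}p^2q^{\ell-1}\Big[1+\frac{\ell(\ell-1)}{2N}\Big]=p+\frac{q}{pN}.
\]
The blank contributes $(1-w)/N$, and the parameters \eqref{weights} do not depend on $N$. By \eqref{small},
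\[
\limsup_{N\to\infty}g(\Gamma)\leq\sum_jw_jp_j\leq(2^{10}+3\cdot2^{12}K+2^{15})\,\eta^2<2^{14}(K+11)\,\eta^2 .\qedhere
\]
\end{proof}

It remains to prove $\Gamma\succeq\mathsf{S}$, which we do by duality. We say that a channel $\mathsf{C}$ \emph{simulates} a family of matrices $\{G_\theta\}$ if there are effects $F(\omega)$ with $G_\theta=\sum_\omega\mathsf{C}(\omega|\theta)F(\omega)$ for all $\theta$. Simulated families include the constant effects. They are closed under convex combinations, direct sums and $G\mapsto1-G$. For any family we write
\[
\av{X}=\frac1N\sum_\theta X_\theta,\qquad X^\circ_\theta=X_\theta-\av{X},
\]
and we often omit the index $\theta$. The next proposition supplies the building blocks. Its proof multiplies contractions along the list, in the manner of a Riesz product.

\begin{pro}\label{ProBlocks}
Let $0<\alpha,\epsilon\leq1$. Let $\{Z_\theta\}$ be hermitian, with $-1\leq Z_\theta\leq1$, $\av{Z}=0$ and $\av{Z^2}\leq\alpha$.
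\begin{itemize}
\item[(a)] $\mathsf{L}_{\epsilon^2\alpha}$ simulates $\frac12+\frac\epsilon8Z$.
\item[(b)] Let $P$ and $Q=1-P$ be projections with $PZ_\theta P=QZ_\theta Q=0$ for all $\theta$. Then $\mathsf{L}_{\epsilon^2\alpha}$ simulates
\[
P+(Q-P)C+\tfrac\epsilon8\big[Z+\epsilon(Q-P)(Z^2)^\circ\big]
\]
for some constant matrix $C$ which commutes with $P$ and satisfies $0\leq C\leq\av{Z^2}/\alpha$.
\item[(c)] If $\{E_\theta\}$ are effects with $\av{E}\leq\alpha\leq\frac12$, then $\mathsf{L}_{2\alpha}$ simulates $C+\frac14E^\circ$ for some constant matrix $C$ with $0\leq C\leq\av{E}/\alpha$.
\end{itemize}
\end{pro}

\begin{proof}
Consider matrices $X_\theta$ such that
\begin{equation}\label{accretive}
X_\theta+X_\theta^\dagger\geq4X_\theta^\dagger X_\theta,\qquad\av{X}=\av{X}^\dagger,\qquad0\leq\av{X}\leq p/4 .
\end{equation}
Put $R=\frac12\big(1+\sqrt{1-4q\av{X}/p}\big)$, so that $\frac12\leq R\leq1$ and $R-R^2=q\av{X}/p$. The matrices $V_\theta=1-R^{-1}X_\theta R^{-1}$ are contractions, because
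\[
1-V_\theta^\dagger V_\theta=R^{-1}\big(X_\theta+X_\theta^\dagger-X_\theta^\dagger R^{-2}X_\theta\big)R^{-1}\geq0 .
\]
They also satisfy $1-q\av{V}=p+q\av{X}R^{-2}=pR^{-1}$. For a word $\omega$, let $V(\omega)$ be the ordered product of the matrices $V_\phi$ over its letters $\phi$. The expectation of $V(a)$, and likewise of $V(b)$, is $\sum_\ell pq^\ell\av{V}^\ell=R$. By independence,
\begin{equation}\label{product}
\sum_\omega\mathsf{L}_p(\omega|\theta)V(\omega)=RV_\theta R=R^2-X_\theta=1-2C-X^\circ_\theta,\qquad2C:=1-R^2+\av{X}.
\end{equation}
The matrix $C$ is a function of $\av{X}$. From $1-R^2=(1+R^{-1})\,q\av{X}/p$ we get $0\leq2C\leq3\av{X}/p$.

For any unitary $U$, the matrix $\frac12(1-\mathrm{Re}[UV(\omega)U])$ is an effect, where $\mathrm{Re}$ denotes the hermitian part. So $\mathsf{L}_p$ simulates
\begin{equation}\label{general}
\tfrac12\big(1-\mathrm{Re}[U(1-2C-X^\circ)U]\big).
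\end{equation}

For (a) and (b), take $X=\frac14(\epsilon^2Z^2-\ii\epsilon Z)$ and $p=\epsilon^2\alpha$. Then \eqref{accretive} holds, since $X+X^\dagger=\frac12\epsilon^2Z^2$ and $4X^\dagger X=\frac14(\epsilon^2Z^2+\epsilon^4Z^4)$. Also $C\leq\av{Z^2}/\alpha$. The choice $U=\mathrm{e}^{\ii\pi/4}$ in \eqref{general} gives (a). For (b), choose $U=Q+\ii P$. Then $UZU=\ii Z$ and $U^2=Q-P$, while $Z^2$ and $C$ commute with $P$. Substitution gives the stated family. For (c), take $X=E/2$, $p=2\alpha$ and $U=1$.
\end{proof}

We now assign to each list length the part of a family of effects that it can simulate. The parts are cut out by successive spectral projections, as in Cuculescu's construction for noncommutative martingales \cite{Cuculescu}. The quantity to be controlled is
\[
\Phi(E):=\av{E+E^2}.
\]

\begin{pro}\label{ProInduction}
Let $0\leq k\leq K$, and let $\{E_\theta\}$ be effects with $\Phi(E)\leq\alpha_k$. There are families $G^{(j)}$ simulated by $\mathsf{L}_{p_j}$, for $j=k,\dots,K$, and a constant matrix $D$ such that
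\begin{equation}\label{claim}
\sum_{j=k}^Kw_jG^{(j)}_\theta=D+\eta_kE^\circ_\theta,\qquad0\leq D\leq\tfrac14\Phi(E).
\end{equation}
\end{pro}

\begin{proof}
The inequality $D\geq0$ follows by averaging the identity over $\theta$. We prove the rest by downward induction on $k$. For $k=K$, Proposition \ref{ProBlocks}(c) gives the identity with $D\leq4\eta_K\av{E}/\alpha_K\leq2^{-8}\av{E}$.

Let $k<K$, and abbreviate $\alpha=\alpha_k$, $\epsilon=\epsilon_k$ and $\Phi=\Phi(E)$. Let $P$ be the spectral projection of $\Phi$ for the eigenvalues above $\alpha/2$, and let $Q=1-P$. Put
\[
F=QEQ,\qquad T=QEP,\qquad A=\av{TT^\dagger}.
\]
Since $F^2+TT^\dagger=QE^2Q\leq F$, we have
\begin{equation}\label{blocks}
TT^\dagger\leq F-F^2\leq\tfrac14,\qquad Q\Phi Q=\Phi(F)+A .
\end{equation}
In particular, $T^\circ$ is a contraction. Subtracting the mean lowers second moments, so
\begin{equation}\label{variances}
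\av{T^\circ T^{\circ\dagger}}\leq A\leq\alpha,\qquad\av{T^{\circ\dagger}T^\circ}\leq P\av{E^2}P\leq\alpha .
\end{equation}
We treat the blocks of $E$ in turn.

\begin{itemize}
\item \emph{The off-diagonal blocks.} By \eqref{variances}, Proposition \ref{ProBlocks}(b) applies to $Z=T^\circ+T^{\circ\dagger}$. Call the resulting family $G'$. Its matrix $C$ satisfies $QCQ\leq A/\alpha$.

\item \emph{The block $P$.} Let $Y=PEP+\epsilon\,T^{\circ\dagger}T^\circ$. Then $0\leq Y\leq2$ and $\av{Y}\leq P\Phi P\leq\alpha$, so $\av{(Y^\circ)^2}\leq\av{Y^2}\leq2\alpha$. Thus Proposition \ref{ProBlocks}(a) applies to $Y^\circ/2$ on the range of $P$. Extend the resulting family by zero and call it $G''$. The channel $\mathsf{L}_{p_k}$ simulates $G^{(k)}=\frac13G'+\frac23G''$. Using $\alpha\epsilon/128=\eta_k$, we find that the terms in $T^{\circ\dagger}T^\circ$ cancel, and
\begin{equation}\label{step}
w_kG^{(k)}=D_1+\eta_kE^\circ-\eta_k\big(F-\epsilon\,T^\circ T^{\circ\dagger}\big)^\circ .
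\end{equation}
Here, because $\frac\alpha2P\leq P\Phi P$,
\begin{equation}\label{D1}
D_1=\frac\alpha{16}\big[2P+(Q-P)C\big]\leq\tfrac14P\Phi P+\tfrac1{16}A .
\end{equation}

\item \emph{The block $Q$.} On the range of $Q$, define
\[
H=2A-T^\circ T^{\circ\dagger},\qquad E'=\frac{F+\epsilon H}{1+\epsilon}.
\]
We have $T^\circ T^{\circ\dagger}\leq2TT^\dagger+2\av{T}\av{T}^\dagger\leq2F+2A$. Hence $-2F\leq H\leq\frac12$, and the $E'_\theta$ are effects by \eqref{small}. Next, $H^2\leq8A^2+2(T^\circ T^{\circ\dagger})^2\leq2A+2T^\circ T^{\circ\dagger}$, which gives $\av{H+H^2}\leq6A$. Operator convexity of the square, together with \eqref{blocks} and \eqref{small}, now yields
\begin{equation}\label{potential}
\Phi(E')\leq(1+\epsilon)\Phi(E')\leq\Phi(F)+6\epsilon A\leq Q\Phi Q-\tfrac12A\leq\alpha_{k+1}.
\end{equation}
The induction hypothesis therefore applies to $E'$. After extension by zero, it gives
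\begin{equation}\label{rest}
\sum_{j=k+1}^Kw_jG^{(j)}=D_2+\eta_{k+1}(E')^\circ=D_2+\eta_k\big(F-\epsilon\,T^\circ T^{\circ\dagger}\big)^\circ,\qquad D_2\leq\tfrac14Q\Phi Q-\tfrac18A .
\end{equation}
\end{itemize}
Adding \eqref{step} and \eqref{rest} gives the identity in \eqref{claim} with $D=D_1+D_2$. Since $P$ commutes with $\Phi$, we conclude that $D\leq\frac14(P\Phi P+Q\Phi Q)=\frac14\Phi$.
\end{proof}

\begin{pro}\label{ProMain}
For every family of effects $\{E_\theta\}$, the channel $\Gamma$ simulates $\av{E}+\eta E^\circ$. Any channel with this property satisfies $\Gamma\succeq\mathsf{S}$.
\end{pro}

\begin{proof}
Let $B=\av{E}$. Let $P$ be its spectral projection for the eigenvalues above $\frac12$, and let $Q=1-P$. Put $\Delta=QB+P(1-B)$, so that $0\leq\Delta\leq\frac12$. The family $T=QEP$ has mean zero. Applying the first relation of \eqref{blocks} to $E$ and to $1-E$ shows that $TT^\dagger\leq QEQ$ and $T^\dagger T\leq P(1-E)P$. Hence $Z=T+T^\dagger$ is a contraction with $\av{Z^2}\leq\Delta$, and
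\[
\tilde E=QEQ+P(1-E)P-\epsilon_0Z^2
\]
is a family of effects commuting with $P$. It satisfies $\Phi(\tilde E)\leq2\av{\tilde E}\leq2\Delta\leq\alpha_0$ and
\begin{equation}\label{split}
E^\circ=Z+\epsilon_0(Q-P)(Z^2)^\circ+(Q-P)\tilde E^\circ .
\end{equation}

Let $G^{(*)}$ be given by Proposition \ref{ProBlocks}(b), with $\alpha=1$ and $\epsilon=\epsilon_0$. Apply Proposition \ref{ProInduction} with $k=0$ to each of the two blocks of $\tilde E$. On the block $P$, replace every resulting family $G$ by $P-G$. Let $G^{(0)},\dots,G^{(K)}$ be the direct sums over the two blocks. By \eqref{split},
\[
\sum_{j\in\{*,0,\dots,K\}}w_jG^{(j)}=wP+(Q-P)D+\eta E^\circ ,
\]
where $D$ commutes with $P$ and $0\leq D\leq\frac1{16}\Delta+\frac12\Delta\leq\Delta$.

The missing constant is $J=B-wP-(Q-P)D$. On the block $Q$ it equals $B-D$, which lies between $0$ and $\frac12\leq1-w$. On the block $P$ it equals $B+D-w$. There $B\geq\frac12\geq w$ and $D\leq1-B$, so it again lies between $0$ and $1-w$. Assigning the effect $J/(1-w)$ to the blank symbol completes the simulation.

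Now let $X_\theta$ be hermitian, and let $E_\phi$ project onto the positive part of $\sum_\theta\mathsf{S}(\phi|\theta)X_\theta$. Note that $\sum_\phi\mathsf{S}(\phi|\theta)E_\phi=\av{E}+\eta E_\theta^\circ$. If $F(\omega)$ are effects by which $\Gamma$ simulates this family, then
\[
\sum_\phi\Tr\Big(\sum_\theta\mathsf{S}(\phi|\theta)X_\theta\Big)_+=\sum_\omega\Tr\Big[F(\omega)\sum_\theta\Gamma(\omega|\theta)X_\theta\Big]\leq\sum_\omega\Tr\Big(\sum_\theta\Gamma(\omega|\theta)X_\theta\Big)_+ .
\]
Both channels preserve the total trace, so this is \eqref{order}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThLower}]
Fix $N$ as in Proposition \ref{ProGuess}. Modify $\Gamma$ so that, whenever its word would be longer than $L$, it outputs instead a special flag together with $\theta$. The output set is now finite. The modified channel simulates every family that the original one does: to the flagged output $\theta$, assign the conditional expectation of $F(\omega)$ given the input $\theta$ and a word longer than $L$. Thus $\Gamma\succeq\mathsf{S}$ still holds, by Proposition \ref{ProMain}. The guessing probability grows by at most the probability of the flag, so Proposition \ref{ProGuess} remains true for large $L$.

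Apply Proposition \ref{ProEmbed} with $\Gamma_1=\Gamma$ and $\Gamma_2=\mathsf{S}$, and take the uniform ensemble of the states $|\theta\rangle\langle\theta|$. At times $s=2$ and $t=3$ we have $g_s=g(\Gamma)$ and $g_t=g(\mathsf{S})\geq\eta$.
\end{proof}

\section{Counterexample far from all divisible dynamics}

By taking many copies, a small revival can be turned into a task which is almost impossible at one time and almost certain to succeed at the next. We arrange $m$ such tasks in succession. A divisible evolution can reproduce, on average, only a fraction of order $1/m$ of each revival.

\begin{proof}[Proof of Theorem \ref{ThFar}]
Fix finite channels $\Gamma\succeq\mathsf{S}$ as above with $\eta=2^{-19}$, so that $g(\Gamma)<g(\mathsf{S})$. A \emph{block} consists of $n$ independent uniform inputs. Call a guess of a block \emph{good} if it is correct in at least $n[g(\Gamma)+g(\mathsf{S})]/2$ positions.

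The output of $\mathsf{S}^{\otimes n}$ is itself a guess, and its number of correct positions is binomial with parameter $g(\mathsf{S})$. Consider instead a randomized guess based on the output of $\Gamma^{\otimes n}$. Given that output and the guess, the inputs are independent. Hence a good guess is most likely when the most probable input is chosen in each position. For this rule, the number of correct positions is binomial with parameter $g(\Gamma)$. By the law of large numbers we can fix $n$ such that:
\begin{itemize}
\item[(i)] the output of $\mathsf{S}^{\otimes n}$ is good with probability at least $1-m^{-3}$;
\item[(ii)] every randomized guess based on the output of $\Gamma^{\otimes n}$ is good with probability at most $m^{-3}$.
\end{itemize}

Now let the input $\theta$ consist of $m$ blocks. For $l=1,\dots,m$, let $\Gamma_l$ apply $\mathsf{S}^{\otimes n}$ to the first $l$ blocks and $\Gamma^{\otimes n}$ to the others. The relation $\succeq$ is preserved by tensoring with a classical channel $\mathsf{C}$. Indeed, it suffices to apply \eqref{order} to the matrices $\sum_\phi\mathsf{C}(z|\phi)X_{\theta\phi}$ and sum over $z$. Replacing one factor at a time, we get $\Gamma_1\succeq\dots\succeq\Gamma_m$. Let $\{\Lambda_t\}_{t\geq0}$ be the map given by Proposition \ref{ProEmbed}.

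Let $\{\Lambda'_t\}_{t\geq0}$ be P-divisible, and put
\[
\rho_l=\Lambda_{l+1}(|\theta\rangle\langle\theta|),\qquad\rho'_l=\Lambda'_{l+1}(|\theta\rangle\langle\theta|),\qquad\delta=\max_{l,\theta}\tfrac12\|\rho_l-\rho'_l\|_1 .
\]
There are positive trace preserving maps $\mathcal{V}_l$, independent of $\theta$, with $\rho'_{l+1}=\mathcal{V}_l(\rho'_l)$. Let $\Pi_l$ project onto the span of those $|\omega\rangle$, $\omega\in\Omega_l$, whose $l$th block is a good guess of the $l$th block of $\theta$. Define positive operators, depending on $\theta$, by
\[
T_m=0,\qquad S_l=\Pi_l+T_l,\qquad T_l=\mathcal{V}_l^\dagger(S_{l+1})\quad(l<m).
\]
Then $\Tr(\rho_lT_l)=\sum_{j>l}\Tr[\Pi_j\,\mathcal{V}_{j-1}\cdots\mathcal{V}_l(\rho_l)]$. The diagonal entries of $\mathcal{V}_{j-1}\cdots\mathcal{V}_l(|\omega\rangle\langle\omega|)$ form a probability distribution, so they define a randomized guess of block $j$ from the output $\omega$ of $\Gamma_l$. That block has passed through $\Gamma^{\otimes n}$, and the other blocks are independent of it. Thus (i) and (ii) give
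\begin{equation}\label{games}
\av{\Tr(\rho_l\Pi_l)}\geq1-m^{-3},\qquad\av{\Tr(\rho_lT_l)}\leq m^{-2}.
\end{equation}

The function $f(y)=y/(y+1/m)$ is operator monotone on $[0,\infty)$ and takes values in $[0,1]$. Hence $\Delta_l=f(S_l)-f(T_l)$ is an effect. Moreover, $f(S_l)\geq f(\Pi_l)\geq\Pi_l-1/m$ and $f(T_l)\leq mT_l$. By \eqref{games},
\begin{equation}\label{gain}
\av{\Tr(\rho'_l\Delta_l)}\geq\av{\Tr(\rho_l\Delta_l)}-\delta\geq1-\frac3m-\delta .
\end{equation}
On the other hand, Choi's inequality \cite{Choi} states that $\mathcal{W}(Y^{-1})\geq\mathcal{W}(Y)^{-1}$ for every positive unital map $\mathcal{W}$ and every $Y>0$. Applied to $\mathcal{W}=\mathcal{V}_l^\dagger$ and $Y=S_{l+1}+1/m$, it gives $\mathcal{V}_l^\dagger(f(S_{l+1}))\leq f(T_l)$. Therefore
\[
\Tr(\rho'_l\Delta_l)\leq\Tr[\rho'_lf(S_l)]-\Tr[\rho'_{l+1}f(S_{l+1})],
\]
where the last term is absent for $l=m$. Summing over $l$, we get $\sum_l\Tr(\rho'_l\Delta_l)\leq1$. Together with \eqref{gain}, this gives $m(1-3/m-\delta)\leq1$, that is, $\delta\geq1-4/m$.
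\end{proof}

\section{Conclusions}

We have determined, up to a constant factor, how far a guessing probability can revive without information backflow. In terms of the conditional min-entropy $H_t=-\log g_t$, Corollary \ref{CorOrder} says that
\[
H_t\geq\tfrac12H_s+\tfrac12\log H_s-O(1)
\]
for large $H_s$, and that this is optimal up to the additive constant. The law is the same whether or not ancillas are used to look for backflow. Theorem \ref{ThFar} shows in addition that the absence of backflow does not imply even approximate P-divisibility, with any nontrivial accuracy independent of the dimension.

We have not optimized the constants, and our systems are much larger than the qutrit of \cite{Rivas}. Some growth is unavoidable, since $g_t\leq d\max_\theta\pi_\theta\leq d\,g_s$ in dimension $d$. Two questions are left by this work. One is whether $r(g)$ and $r_{\rm c}(g)$ have the same asymptotic constant. The other is how fast the dimension must grow in Theorems \ref{ThLower} and \ref{ThFar}.

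\end{document}
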